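# Nash Equilibria as the Chain Components of a Tractable Dynamic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sink chain components were proposed as the outcome of learning in games on the grounds that Nash equilibria cannot play this part. Topology prevents it in some degenerate games, and Milionis, Papadimitriou, Piliouras and Spendlove conjectured that computational complexity prevents it in nondegenerate ones. We show that it does not. For every bimatrix game we construct a Lipschitz vector field on the strategy space, computable exactly in polynomial time, whose rest points are the Nash equilibria and whose orbits all converge to equilibrium along a Lyapunov function. When the game has finitely many equilibria, these are exactly the chain components. There is then a single sink chain component. It attracts almost every orbit, and it is an equilibrium of maximum welfare. Unless P = PPAD, this refutes the conjecture of Milionis et al. and the Lyapunov form of the Impossibility Conjecture of Biggar, Papadimitriou and Piliouras. The proof realises the solutions of an arbitrary PPAD problem, in any efficiently computable order, as the chain components of a tractable dynamic.

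## 1 Introduction

Can a rule for updating strategies have the Nash equilibria of a game, and nothing else, as its long-run behaviour? Much recent work on learning in games starts from the premise that it cannot. Papadimitriou and Piliouras (2019) proposed to replace the Nash equilibrium by the *sink chain components* of a dynamic. Biggar and Shames (2023) showed that these exist under the replicator and are tied to the game's response graph. In this paper we test the premise.

The question needs a careful notion of long-run behaviour. On the circle, every orbit of $\dot\theta=1-\cos\theta$ converges to the rest point $\theta=0$. Yet the slightest push sends a resting state around the whole circle, so a player with finite precision may cycle for ever. *Chain recurrence* (Conley, 1978) detects such hidden cycles, and a Lyapunov function excludes them. We therefore ask for a dynamic with three properties.

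1. (**Convergence**) Every orbit converges to a Nash equilibrium, and every equilibrium is at rest.
2. (**Stability**) Some continuous function strictly decreases along every orbit that is not at rest.
3. (**Tractability**) The velocity at any profile can be computed in polynomial time.

The first two are easy to achieve together: move straight towards one fixed equilibrium, slowing down at the others. But evaluating this dynamic reveals an equilibrium, which is PPAD-hard to find (Daskalakis et al., 2009; Chen et al., 2009). The familiar dynamics are tractable, but they cycle. The first and third properties were recently achieved together by Wang (2026).

In a game with finitely many equilibria, the first two properties make the equilibria exactly the chain components. Milionis et al. (2023) conjectured that dynamics with this chain recurrent set are inherently intractable in nondegenerate games. Biggar et al. (2026) extended this to an *Impossibility Conjecture*, which covers Lyapunov convergence in all games. Either statement would justify abandoning the Nash equilibrium on dynamical grounds alone. Our subject is the opposite conclusion: **all three properties can be achieved at once, in every two-player game.**

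### 1.1 Contributions

We show that *every bimatrix game, degenerate or not, has a tractable dynamic satisfying Convergence and Stability* (Theorem 4.1). If the game has finitely many equilibria, then *the chain components are exactly the Nash equilibria*. The hypotheses of both conjectures thus hold unconditionally, and each conjecture is equivalent to P = PPAD.

The dynamic also selects among equilibria. In a game with finitely many of them, *there is exactly one sink chain component, it attracts almost every orbit, and it is an equilibrium of maximum welfare*. Such an equilibrium is NP-hard to find (Conitzer and Sandholm, 2008).

Both results follow from a general theorem: *the solutions of a PPAD problem can be made the chain components of a tractable dynamic, in any efficiently computable order* (Theorem 4.2). This also gives a version for approximate equilibria with any number of players (Corollary 7.1).

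We work in continuous time. Our dynamic is not a model of behaviour: it uses both players' payoffs, need not improve them, and may converge very slowly. The conjectures allow all of this, since they concern every tractable dynamic.

Proofs that do not appear in the text are in the Appendix.

## 2 Related Work

Biggar and Shames (2023) conjectured that the sink chain components of the replicator correspond to the sink components of the response graph. Biggar and Papadimitriou (2025) disproved this. We ask instead what the chain components can be when the dynamic is ours to choose.

Hart and Mas-Colell (2003) ruled out Nash convergence for regular uncoupled dynamics. Following Benaïm et al. (2012), Milionis et al. (2023) gave a degenerate game in which no dynamic has the Nash equilibria as its chain recurrent set. Some hypothesis is therefore needed in the second half of Theorem 4.1.

Biggar et al. (2026) distinguish several types of Nash convergence. Type (A) asks that every orbit converge to an equilibrium. Type (B) adds a Lyapunov function. Types (A⁺) and (B⁺) also require every equilibrium to be at rest. Type (C) is (B⁺) with a Lyapunov function that is constant on each connected set of equilibria. They show that a tractable type (B) dynamic cannot have a *tractable* Lyapunov function unless PPAD = CLS.

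The closest result is that of Wang (2026, Theorem 8.1), who gives a tractable dynamic of type (A⁺) for every finite rational game, in discrete and continuous time. This settles the Impossibility Conjecture for plain convergence. Type (A⁺) permits the hidden cycles described above, and to our knowledge types (B) and (C) remained open. We obtain (B⁺) for all bimatrix games, and (C) for those with finitely many equilibria.

Encoding a path-following problem in a planar vector field goes back to Hirsch et al. (1989) and Chen and Deng (2009). Those constructions control the zeros of the field, whereas we must control all of its orbits. Lemma 5.1 builds a graph from copies of an instance indexed by small sets, in the spirit of the multiple-source reductions of Goldberg and Hollender (2021).

## 3 Preliminaries

A bimatrix game is a pair of rational $m\times n$ matrices, with $m,n\ge2$. Its strategy space is $X=\Delta_m\times\Delta_n$. The *welfare* of a profile is the sum of the two expected payoffs. Its *regret* $\rho(x)$ is the sum of the gains the players could make by deviating. The function $\rho$ is Lipschitz and vanishes exactly at the Nash equilibria. Nondegenerate games have finitely many equilibria (von Stengel, 2002).

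Distances are in the maximum norm, while $|\cdot|$ is Euclidean length. We write $[y]_a^b$ for the point of $[a,b]$ nearest to $y$.

### 3.1 Dynamical Systems

A *dynamic* on a polytope is a Lipschitz vector field under which the polytope is forward invariant. An orbit is *complete* if it stays in the polytope for all positive and negative time. It *runs from $x$ to $y$* if these are its backward and forward limits. A *Lyapunov function* is a continuous function to $[0,1]$ that strictly decreases along every non-constant orbit.

An $(\epsilon,T)$-*chain* is a finite sequence of orbit segments of duration at least $T$, each followed by a jump shorter than $\epsilon$. There is a *pseudo-orbit* from $x$ to $y$ if such chains lead from $x$ to $y$ for all $\epsilon,T>0$. A point with a pseudo-orbit to itself is *chain recurrent*. The *chain components* are the classes of such points under mutual reachability. A component is a *sink* if no pseudo-orbit leads from it to another.

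We use two standard facts.

**Theorem 3.1** (Conley, 1978; for semiflows see Aragão-Costa et al., 2011, and Benaïm, 1999). *Suppose a dynamic has finitely many rest points $x_1,\dots,x_r$.*

*(a) If every non-constant complete orbit runs from some $x_j$ to some $x_i$ with $i<j$, then there is a Lyapunov function $L$ with $L(x_1)<\dots<L(x_r)$.*

*(b) If there is a Lyapunov function, then every orbit converges to a rest point, and the chain components are $\{x_1\},\dots,\{x_r\}$.*

### 3.2 Tractability

All objects below depend on an input, such as a game, and "polynomial" refers to its length. A map is *tractable* if it has Lipschitz constant $2^{\mathrm{poly}}$ and a single algorithm, given the input and a rational point, returns its exact rational value in time polynomial in their total length.

The *charge* $c(v)$ of a vertex in a directed graph is its in-degree minus its out-degree.

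**Definition 3.2** (Line system). *A line system consists of a set $F\subseteq\{1,\dots,N\}$ of solutions and a directed graph $E$ on $\{1,\dots,N\}$ with in- and out-degrees at most one. The graph has a given origin $o$ of charge $-1$. Every other vertex $e$ of non-zero charge is called an end, and has a label $z(e)\in F$. Here $\log N$ is polynomial, and membership in $F$, neighbours in $E$ and labels are computable in polynomial time.*

This is what it means for finding an element of $F$ to lie in PPAD. In particular, finding an exact equilibrium of a bimatrix game is in PPAD (Papadimitriou, 1994). Charges sum to zero, so $F$ is non-empty. We list its elements as $z_1<\dots<z_r$.

## 4 The Existence Theorem for Tractable Dynamics

**Theorem 4.1** (Existence). *Every bimatrix game has a tractable dynamic whose rest points are exactly the Nash equilibria, which has a Lyapunov function, and under which every orbit converges to a Nash equilibrium.*

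*If the game has finitely many equilibria, then the chain components are exactly the individual equilibria. Exactly one of them is a sink chain component. It has maximum welfare among the equilibria, is asymptotically stable, and attracts Lebesgue-almost every orbit.*

We deduce this in Section 7 from a statement that makes no mention of payoffs.

**Theorem 4.2** (Realisation). *Let $X$ be a product of simplices, the first with at least 17 vertices, 16 of which are marked as reserved. Take a line system and an injection $z\mapsto x_z$ from $F$ to $X$ which can be computed, inverted and have its image recognised in polynomial time. Suppose each $x_z$ puts positive weight on an unreserved vertex of the first simplex.*

*Then there is a tractable dynamic on $X$ whose rest points are exactly the $x_z$, with a Lyapunov function satisfying $L(x_{z_1})<\dots<L(x_{z_r})$. Almost every orbit converges to $x_{z_1}$.*

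The natural attempt is to let orbits follow the paths of $E$. This meets three obstacles.

The first is that $E$ may contain cycles, which cannot be told locally from paths. We draw the graph in the plane, where a periodic orbit would have to enclose a rest point.

The second is that paths join their ends in no particular order. In a degenerate game both ends of a path may even represent the same equilibrium, which creates a homoclinic loop. We rebuild the graph so that every connecting orbit leads to a smaller solution.

The third is that many ends may have to be merged into one point, and merging two sinks creates a loop. We add two dimensions in which the state rotates past every candidate solution. The rotation makes each solution unstable if a smaller one exists. No single evaluation of the field has to know whether one does.

## 5 Ordering the Solutions in the Plane

We first redistribute the charges.

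**Lemma 5.1.** *From a line system one can construct a directed graph $\Gamma$ on $\{1,\dots,\Lambda\}$, with $\log\Lambda$ polynomial and in- and out-degrees at most one. Its charged vertices are a root of charge $-1$, an anchor of charge $+1$ for each $z\in F$, and residents, each with a home in $F$. Neighbours, types and homes are computable in polynomial time. Let $n_z^+$ and $n_z^-$ count the positive and negative residents of $z$. Then $z_1$ has no residents, and for all $z\in F$*
$$\ell_z:=\sum_{z'<z}(1+n^+_{z'}-n^-_{z'})+1-n_z^-\ \ge\ 1 .$$

The proof is inclusion–exclusion over solutions, cut off after two terms. Each vertex left over knows three distinct solutions, so we can send positive charge to a small one and negative charge to a large one.

We now lay the charges along a line. Put $\Xi=10\Lambda(N+1)$. For $z\in F$ put $\xi_z=10\Lambda z$, $\xi_z^\pm=\xi_z\pm\Lambda$ and
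$$J_z=[\xi_z^-,\xi_z^+],\qquad I_z=[\xi_z^--\tfrac14,\ \xi_z^++\tfrac14].$$
Each vertex $v$ receives a continuous function $s_v$ on $[0,\Xi]$. It rises from 0 to 1 with slope one on the following intervals, and is flat elsewhere.

- For the anchor of $z$: the two intervals of length $\frac12$ adjacent to $J_z$.
- For a negative resident of $z$: the interval $[\xi_z-v,\xi_z-v+1]$, called a *descent*.
- For a positive resident of $z$: the interval $[\xi_z+v-1,\xi_z+v]$, called an *ascent*.
- For any other vertex: $[v,v+1]$.

The *height* is $h=\sum_{v\ne\text{root}}c(v)s_v$. It satisfies $h(0)=0$, $h(\Xi)=1$ and $h\le\Lambda$. Across $J_z$ it first falls along the descents and then climbs along the ascents. By Lemma 5.1, every descent falls from $k+\frac12$ to $k-\frac12$ for an integer $k\ge1$. We cannot expect to compute $h$, but we will need it only modulo 1.

The open middle half of an ascent is a *gap*. The *port* of $z$ is $Z_z=(I_z\setminus\text{gaps})\times\{0\}$, and $Z=\bigcup_z Z_z$.

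Next we deform $h$ by removing one arc of $\Gamma$ at a time. For $0\le j\le\Lambda$ let
$$f_j=s_{\text{root}}+\sum_{v\to w,\ v>j}(s_w-s_v),$$
so that $f_0=h$ and $f_\Lambda=s_{\text{root}}$. Put $\kappa(\xi)=\min(1,\xi,\Xi-\xi)$. Define $\theta$ on $[0,\Xi]\times[0,2\Lambda+1]$ by
$$\theta(\xi,0)=h(\xi),\qquad \theta(\xi,\Lambda+j)=f_j(\xi)-\Lambda\kappa(\xi),\qquad \theta(\xi,2\Lambda+1)=\tfrac12,$$
interpolating linearly in the second coordinate $\eta$. On the *buffer* $[1,\Xi-1]\times[0,\Lambda]$ we have $\theta=h(\xi)-\eta$.

We read $\theta$ as a direction. Let $D=(a,b)$ be the 1-periodic, piecewise linear function that interpolates
$$D(0)=(0,1),\quad D(\tfrac14)=(1,0),\quad D(\tfrac12)=(0,-1),\quad D(\tfrac34)=(-1,0).$$
Let $\nu=\min(1,\operatorname{dist}(\cdot,Z))$. On the rectangle $R=[0,\Xi]\times[-1,2\Lambda+1]$ define
$$P(\xi,\eta)=\begin{cases}\nu\cdot D(\theta(\xi,\eta)) & \eta\ge0,\\ \nu\cdot\big(a(h(\xi)),\ |b(h(\xi))|+|\eta|\big)&\eta<0.\end{cases}$$

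**Lemma 5.2.** *$P$ is a tractable dynamic on $R$ with rest set $Z$. On the line $\eta=0$ outside $Z$ we have $\dot\eta>0$. For $\eta<0$ we have $\dot\eta\ge\eta^2$.*

**Lemma 5.3** (Order). *Every non-constant complete orbit of $P$ runs from a point of some $Z_z$ to a point of some $Z_{z'}$ with $z'<z$.*

The Poincaré–Bendixson theorem forces such an orbit to begin and end at ports. An orbit leaving a port is trapped between two level curves of $\theta$, where it moves left. The inequality $\ell_z\ge1$ ensures that it meets an earlier port before it can escape.

Finally, put $d_z(\xi,\eta)=2|\eta|+\operatorname{dist}(\xi,J_z)$. Note that $d_z\le\frac14$ on $Z_z$.

**Lemma 5.4.** *On $\{d_{z_1}<\frac13\}\setminus Z$, the directional derivative of $d_{z_1}$ along $P$ is negative.*

## 6 From the Plane to the Strategy Space

### 6.1 Leaving a single sink

Let $\Omega=R\times[-2,2]^2$, with new coordinates $\zeta=(\zeta_1,\zeta_2)$. Each solution $z$ owns a narrow range of angles, marked by the function
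$$w_z(\zeta)=\max\big(0,\ 1-2\,|(N+1)\zeta_2/\zeta_1-z|\big)\quad\text{for }\zeta_1>0,$$
with $w_z=0$ for $\zeta_1\le0$. The $w_z$ have disjoint supports. Put
$$K=\sum_{z\in F}w_z(\zeta)\,[\xi-\xi_z^+-1]_0^1,\qquad d=\min\big(1,\min_z d_z\big),\qquad g=\max(0,d-0.3),\qquad \chi=[\,8|\zeta|^2-1\,]_0^1 .$$
Thus $K>0$ only when the angle of $\zeta$ names a solution lying to the left of $\xi$.

We also need a piecewise linear function $\beta(\xi)$. For each $z\in F$ it interpolates the values $1,0,0,-1,-1,1$ at the points $\xi_z^--1,\ \xi_z^-,\ \xi_z^+,\ \xi_z^++1,\ \xi_z^++3,\ \xi_z^++4$. It falls from 1 to 0 on $[\Xi-1,\Xi]$, and equals 1 elsewhere.

Let $\gamma=10^{-6}/N$ and $\epsilon=\gamma/13$, so that $2\pi\epsilon<\gamma/2$. Define the field $W$ on $\Omega$ by
$$(\dot\xi,\dot\eta)=(1-\chi)\,P+\chi\cdot\big(\epsilon\beta-K,\ -[\eta]_{-1}^1\big),$$
$$\dot\zeta=(-\zeta_2,\zeta_1)+\big(g+K-\epsilon-2\max(0,|\zeta|^2-1)\big)\,\zeta .$$
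The plane $\zeta=0$ is invariant, and on it $W$ is $P$. Off this plane, $\zeta$ rotates at unit speed.

**Lemma 6.1.** *$W$ is a tractable dynamic on $\Omega$ with rest set $Z\times\{0\}$. Every orbit with $\zeta\ne0$ converges to the set $Z_{z_1}\times\{0\}$. If such an orbit is complete, it converges backwards to a point of $Z_z\times\{0\}$ for some $z\neq z_1$.*

Near the first port, $K$ and $g$ vanish and $\zeta$ slowly shrinks. Anywhere else, $|\zeta|$ grows over each full turn. Once $|\zeta|$ is large, the term $K$ drives $\xi$ left to the first port.

### 6.2 Merging each port into a point

The following lemma places a four-dimensional cube inside the strategy space.

**Lemma 6.2.** *There are an affine map $\Pi:X\to\mathbb R^4$, a cube $Y\subseteq\Pi X$, a number $\delta=2^{-\mathrm{poly}}$ and a tractable map $G:Y\to X$ with the following properties. We have $\Pi G=\mathrm{id}$ and $G(p_z)=x_z$, where $p_z=\Pi x_z$ lies in $Y$ at distance more than $\delta$ from its boundary. Moreover, $z$ can be recovered in polynomial time from any number within $\delta$ of the second coordinate of $p_z$.*

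A port has several pieces, separated by gaps. We join the pieces by arcs that leave the plane. On a gap $(\xi',\xi'')$ let $q(\xi)=(\xi-\xi')^2(\xi''-\xi)^2$, and let $q=0$ off the gaps. Put
$$C_z=\{(\xi,0,q(\xi),0):\xi\in I_z\},\qquad C=\bigcup_z C_z .$$
The part of $C_z$ in the plane $\zeta=0$ is exactly $Z_z\times\{0\}$. We collapse each curve $C_z$ to the point $p_z$. Write $\Delta(y)=\min(\delta,\min_z\operatorname{dist}(y,p_z))$.

**Lemma 6.3.** *There is a $C^1$ diffeomorphism $\Psi:Y\setminus\{p_z:z\in F\}\to\Omega\setminus C$ which takes faces to faces, and $\Psi^{-1}(w)\to p_z$ as $w\to C_z$. Both $\Psi$ and its Jacobian $\Psi'$ can be evaluated exactly in polynomial time. For an absolute constant $k$, the norm of $\Psi'(y)^{-1}$ and the local Lipschitz constants of $\Psi$ and $\Psi'$ at $y$ are at most $2^{\mathrm{poly}}\Delta(y)^{-k}$.*

Define
$$U(y)=\Delta(y)^{3k+1}\,\Psi'(y)^{-1}\,W(\Psi(y)),\qquad U(p_z)=0 .$$

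**Lemma 6.4.** *$U$ is a tractable dynamic on $Y$ whose rest points are the $p_z$. Every non-constant complete orbit runs from some $p_z$ to some $p_{z'}$ with $z'<z$. Almost every orbit converges to $p_{z_1}$.*

The collapse creates no cycle because the new arcs can be reached only from $\eta<0$, where no complete orbit goes.

*Proof of Theorem 4.2.* Let $\tau=2^{-\mathrm{poly}}$ be smaller than the reciprocal of the Lipschitz constant of $U$. Since $U$ does not point outwards on any face of $Y$, the map $y\mapsto y+\tau U(y)$ sends $Y$ into $Y$. For $y\in\mathbb R^4$ let $\bar y$ be the nearest point of $Y$, found by clamping each coordinate, and put $f(y)=\bar y+\tau U(\bar y)$. Define
$$V(x)=G(f(\Pi x))-x .$$
This field is tractable and always points towards a point of $X$, so it is a dynamic on $X$. The projection $y=\Pi x$ satisfies $\dot y=f(y)-y$, which on $Y$ reads $\dot y=\tau U(y)$. Hence the rest points of $V$ are exactly the $x_z$.

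A complete orbit of $V$ is bounded, so
$$x(t)=\int_0^\infty e^{-s}\,G\big(f(y(t-s))\big)\,ds .$$
Applying $\Pi$ shows that $y(t)\in Y$ for all $t$. Thus $y$ is a complete orbit of $\tau U$. If $y$ rests at $p_z$, then $x$ rests at $x_z$. Otherwise $y$ runs from $p_z$ to $p_{z'}$ with $z'<z$, and the formula shows that $x$ runs from $x_z$ to $x_{z'}$. Theorem 3.1 gives the Lyapunov function and shows that every orbit converges to some $x_z$.

In particular $y(t)$ eventually stays in $Y$. The flow of $\dot y=f(y)-y$ is bi-Lipschitz at each time, and $\Pi X$ has non-empty interior. So the null set of exceptions in Lemma 6.4 pulls back to a null set in $X$. ∎

## 7 Applications

*Proof of Theorem 4.1.* We begin with two observations on welfare. Let $A_2$ be the second player's payoff matrix, and let $S$ be a set of rows. Consider the polyhedron
$$\{(x^1,v):\ x^1\in\Delta(S),\ (x^1)^{\top}A_2\le v\mathbf 1\}.$$
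For fixed $x^2$, the $x^1\in\Delta(S)$ that form an equilibrium with $x^2$ are the projection of a bounded face of this polyhedron. For fixed $x^1$, the $x^2$ that form an equilibrium with it are a polytope. Welfare is linear in each strategy. So a best equilibrium among those supported on $S$ is found by solving one linear program for each vertex of the polyhedron.

It follows, first, that some equilibrium of maximum welfare has polynomial length. Second, for bounded $|S|$ we can find a best equilibrium supported on $S$, or learn that there is none, in polynomial time.

If $m<32$, compute an equilibrium $x^*$ of maximum welfare and put $V(x)=x^*-x$. Its Lyapunov function is the scaled distance to $x^*$.

If $m\ge32$, search for a best equilibrium $x^0$ among those using at most 16 rows. If it exists, reserve 16 rows outside its support. Otherwise reserve any 16 rows. Let $F$ encode the equilibria whose length is at most a sufficiently large polynomial and which use an unreserved row. Number them in order of decreasing welfare, by prefixing each description with a sufficiently accurate rounding of its negated welfare, shifted to be positive.

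The set $F$ contains an equilibrium of maximum welfare. Indeed, a short optimal equilibrium either uses an unreserved row, or uses at most 16 rows, in which case $x^0$ is also optimal.

If $x^0$ exists, a single arc whose head is labelled $x^0$ is a line system for $F$. If it does not, every equilibrium uses an unreserved row, and membership of the equilibrium problem in PPAD gives a line system. Let $V$ be the dynamic of Theorem 4.2, and let $x^*=x_{z_1}$.

In both cases, the dynamic we want is $\rho V$. It is tractable, and its rest points are exactly the equilibria. Each of its orbits follows an orbit of $V$, stopping at the first equilibrium on it if there is one. So every orbit converges to an equilibrium, and the Lyapunov function $L$ of $V$ is also one for $\rho V$.

Now suppose there are finitely many equilibria. By Theorem 3.1(b) they are the chain components. The point $x^*$ is the unique minimum of $L$ and an isolated rest point. It is therefore asymptotically stable, and so a sink chain component. The orbits of $V$ through other equilibria form a null set, so almost every orbit of $\rho V$ converges to $x^*$. The basin of $x^*$ is then dense. Every other equilibrium thus has a pseudo-orbit to $x^*$ and is not a sink. ∎

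We record what this means for the conjectures.

- **Nondegenerate games.** The dynamic is of type (C), and its chain recurrent set is the set of Nash equilibria. The intractability conjectured by Milionis et al. (2023) fails unless P = PPAD.
- **All bimatrix games.** The dynamic is of type (B⁺). This is the strongest type in Biggar et al. (2026) that can hold in all games, since the example of Milionis et al. excludes (C).
- **Certificates.** By the theorem of Biggar et al. quoted in Section 2, our dynamic has no tractable Lyapunov function unless PPAD = CLS. Their result therefore cannot be extended to arbitrary Lyapunov functions unless PPAD = CLS.

The Realisation Theorem also applies to more than two players.

**Corollary 7.1.** *Take a rational game with any number of players, one of whom has at least 17 strategies, and a rational $\varepsilon>0$ given in binary. There is a tractable dynamic with a Lyapunov function whose chain components are finitely many $\varepsilon$-Nash equilibria. One of them attracts almost every orbit.*

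*Proof.* Let $F$ encode the $\varepsilon$-equilibria whose probabilities are all positive multiples of $1/H$. For a large enough $H=2^{\mathrm{poly}}$, any $\varepsilon/2$-equilibrium can be rounded to one of these. Finding an $\varepsilon/2$-equilibrium is in PPAD (Etessami and Yannakakis, 2010). Apply Theorems 4.2 and 3.1(b). ∎

## 8 Conclusions and Open Problems

In a bimatrix game with finitely many equilibria, a tractable dynamic can make the equilibria its only chain components and the best equilibrium its only sink. A dynamical argument against the Nash equilibrium in such games must therefore rest on the speed of convergence, or on behavioural restrictions on the dynamic.

Three questions remain. The first concerns discrete time. The time-one map of our flow has a Lyapunov function, but we have not shown that it is tractable. We expect a small Euler step to work.

The second concerns exact equilibria with three or more players. These may be irrational, and our construction relies on solutions with short names that can be checked.

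The third concerns behaviour. Does every nondegenerate game have a tractable dynamic, with the equilibria as its chain components, in which each player always moves in a direction of non-decreasing payoff? A negative answer would be a natural replacement for the Impossibility Conjecture.

## Appendix A Proofs

**Proof of Lemma 5.1.** For each $\sigma\subseteq F$ with $|\sigma|\le2$, take a copy of $E$ with vertices $(\sigma,v)$. Reverse all arcs in the copies with $|\sigma|=1$. Then $(\sigma,v)$ has charge $(-1)^{|\sigma|}c(v)$.

Let $e$ be an end, and let $|\sigma|\le1$ with $z(e)\notin\sigma$. The vertices $(\sigma,e)$ and $(\sigma\cup\{z(e)\},e)$ have opposite charges. Add an arc from the positive one to the negative one, which makes both neutral. After doing so for all such pairs, the charged vertices are as follows.

- $(\emptyset,o)$ has charge $-1$. It is the root.
- $(\{z\},o)$ has charge $+1$. It is the anchor of $z$.
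- $(\{z,z'\},o)$ has charge $-1$. Its home is the larger of $z$ and $z'$.
- $(\sigma,e)$ with $|\sigma|=2$ and $z(e)\notin\sigma$ determines three distinct solutions. Its home is the middle one if it is positive, and the largest if it is negative.

Finally, for each triple $z<z'<z''$ in $F$, add $N^3$ isolated *auxiliary* arcs. The head of each has home $z'$ and the tail has home $z''$. Number the vertices by their binary descriptions, treating unused numbers as isolated vertices. Neighbours, types and homes are computable in polynomial time.

The solution $z_1$ has no residents, so $\ell_{z_1}=1$. The only negative resident of $z_2$ is $(\{z_1,z_2\},o)$, so $\ell_{z_2}=1$.

The solution $z_r$ has no positive residents. So $\ell_{z_r}$ is the total charge of all vertices other than the root, which is 1.

Now let $z_2<z<z_r$. Every auxiliary arc contributes at least 0 to $\ell_z$, since its head has a smaller home than its tail. The arcs of the triple $z_1<z_2<z_r$ contribute $N^3$. There are at most $N^3$ negative residents that are not auxiliary. Hence $\ell_z\ge1$. ∎

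**Proof of Lemma 5.2.** At any $\xi$, at most two of the values $s_v(\xi)$ are not integers, and the vertices concerned can be read from $\xi$. The coefficient of $s_v$ in $f_j$ is an integer determined by $j$ and the neighbours of $v$. So $f_j(\xi)$ can be computed modulo 1 in polynomial time.

The difference between consecutive rows in the definition of $\theta$ is an explicit real function. It is $-\Lambda\kappa$, or $s_v-s_w$ for a single arc, or zero, or $\frac12-s_{\text{root}}+\Lambda\kappa$. Hence $\theta$ can be computed modulo 1, and so $D(\theta)$ can be computed. The value of $\nu$ depends only on the boundedly many intervals near $\xi$. All slopes are at most $2^{\mathrm{poly}}$.

If $(\xi,0)\notin Z$, then $h(\xi)$ is at distance less than $\frac14$ from an integer, so $b(h(\xi))>0$. Thus $\dot\eta>0$ there, and the two formulas for $P$ agree. On $Z$ both vanish. So $P$ is Lipschitz, with rest set $Z$. For $\eta<0$ we have $\nu\ge|\eta|$, which gives $\dot\eta\ge\eta^2$.

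It remains to check the boundary of $R$. For $\eta\ge0$, we have $\theta\in[0,\frac12]$ on the left side, $\theta\in[\frac12,1]$ on the right side, and $\theta=\frac12$ on the top. These give $a\ge0$, $a\le0$ and $b<0$ respectively. For $\eta<0$ we have $a=0$ on both sides and $\dot\eta>0$ on the bottom. ∎

**Proof of Lemma 5.3.** A backward orbit from a point with $\eta<0$ leaves $R$ in finite time, by Lemma 5.2. So a complete orbit lies in the rectangle $R^+=R\cap\{\eta\ge0\}$. If it is not constant, it is a reparametrised arc of an orbit of $D(\theta)$.

The field $D(\theta)$ has no zeros on $R^+$. Extend it to the plane by nearest-point projection. A bounded half-orbit would yield a periodic orbit, by the Poincaré–Bendixson theorem, and this would enclose a zero. So our arc has finite duration under $D(\theta)$. Its two endpoints are limits of an orbit of $P$, so they lie in $Z$. From now on we use the time of $D(\theta)$.

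Let the arc start at $(\xi_0,0)\in Z_z$. Then $b(h(\xi_0))\ge0$. So $\xi_0$ is an endpoint of $I_z$, an endpoint of a gap, or a point in the closed middle half of a descent.

In the first two cases $h$ has slope 1 near $\xi_0$, so $\dot\theta=a-b$. If $h(\xi_0)\equiv\frac14$ modulo 1, then $\theta$ increases. If $h(\xi_0)\equiv\frac34$, then $\theta$ decreases. Either way $b$ becomes negative at once and the arc leaves $R^+$, which is impossible.

So $\xi_0$ lies on a descent. Let $\xi_*$ be its midpoint. Then $h(\xi_*)=k$ is an integer with $k\ge1$, and $|h(\xi_0)-k|\le\frac14$. Put $\xi_1=\max(\xi_0,\xi_*)$.

(*Claim:* the arc enters the strip $k-\frac12\le\theta\le k$ of the buffer at a point with $\xi\le\xi_1$.)

This is immediate if $h(\xi_0)\le k$. Otherwise, while $k<\theta\le k+\frac14$ we have $a>0$ and $h(\xi)=\theta+\eta>k$. So $\xi$ stays in $[\xi_0,\xi_*)$, where $\dot\theta=-a-b=-1$. During this time $\eta$ strictly increases, so the arc does not end before $\theta$ reaches $k$.

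(*Claim:* the arc then stays in this strip.)

Where $\theta=k$ we have $D=(0,1)$, so $\dot\theta=-1$. Where $\theta=k-\frac12$ we have $D=(0,-1)$, so $\dot\theta=1$. Between these levels $a<0$, so $\xi$ decreases. In the strip $h(\xi)\ge\theta\ge\frac12$, which gives $\xi\ge\xi_{z_1}^-$ and $\eta=h(\xi)-\theta<\Lambda$. So the arc does not leave the buffer.

The arc therefore ends at a point $(\xi_2,0)$ with $\xi_2<\xi_1$ and $h(\xi_2)\in[k-\frac12,k]$. There $b\le0$, so $h(\xi_2)\le k-\frac14$. But the descents of $z$ precede its ascents, so $h>k-\frac14$ at every point of $I_z$ to the left of $\xi_1$. Hence the endpoint lies in the port of a smaller solution. ∎

**Proof of Lemma 5.4.** Since $z_1$ has no residents, $h=\frac12$ on $J=J_{z_1}$. Write $s=\operatorname{dist}(\xi,J)$, so that $s+2|\eta|<\frac13$. Then $h=\frac12-s$ to the left of $J$, and $h=\frac12+s$ to its right.

If $\eta<0$, then $\dot\eta>0$ and $a(h)$ points towards $J$ or is zero. So $d_{z_1}$ decreases.

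Suppose $\eta\ge0$, so that $\theta=h-\eta$. To the left of $J$, the derivative of $d_{z_1}$ along $D(\theta)$ is $2b-a$. To the right it is $2b+a$. Over $J$ it is at most the larger of the two.

To the left of $J$ or over it, $\theta\in(\frac16,\frac12]$. To the right of $J$ or over it, $\theta\in(\frac13,\frac56)$. From the definition of $D$, we have $2b-a<0$ on the first interval and $2b+a<0$ on the second. ∎

**Proof of Lemma 6.1.** At any point, at most one term of $K$ is non-zero and at most one $d_z$ is below 1. The solutions concerned can be read from the point. The function $K$ depends on $\zeta$ only through its angle, and it appears multiplied by $\zeta$ or by $\chi$. So $W$ is tractable.

On the boundary of $[-2,2]^2$ the coefficient of $\zeta$ is below $-4$, which outweighs the rotation. On the boundary of $R$, neither term of $(\dot\xi,\dot\eta)$ points outwards. So $\Omega$ is forward invariant. The rotation excludes rest points with $\zeta\neq0$.

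Let $B=\{d_{z_1}<0.32\}$, a relatively open subset of $\Omega$. Where $d_{z_1}\le0.32$ we have $K=0$, and the field $(\epsilon\beta,-\eta)$ decreases $d_{z_1}$ at rate at least $\epsilon d_{z_1}$. By Lemma 5.4 and the convexity of $d_{z_1}$, this function does not increase in $B$. It decreases at a rate bounded away from zero where $0.3\le d_{z_1}\le0.32$.

So $B$ is forward invariant, and an orbit in $B$ reaches $\{d_{z_1}\le0.3\}$ in bounded time. There $g=K=0$, so $|\zeta|$ decays at rate at least $\epsilon$. Eventually $\chi=0$, and Lemma 5.4 shows that the orbit converges to $Z_{z_1}\times\{0\}$. The same decay shows that a complete orbit contained in $B$ has $\zeta=0$.

(*Claim:* if an orbit with $\zeta\ne0$ avoids $B$ for a time interval of length $2\pi$, then $\int(g+K)\,dt\ge\gamma$ over that interval.)

We have $|\dot\xi|,|\dot\eta|\le2$, so $d$ changes at rate at most 6. If $d\ge0.31$ at some moment, then $g\ge0.005$ for a time of at least $0.005/6$, which suffices.

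Otherwise the orbit stays near a single $J_z$, and $z\ne z_1$. Then $\xi\ge\xi_{z_1}^++2$ throughout, so $K\ge w_{z_1}$. As a function of the slope $\zeta_2/\zeta_1$, the function $w_{z_1}$ is supported in $(0,1)$ and has integral $1/(2N+2)$. Its integral over a full turn is therefore at least $1/(4N+4)\ge\gamma$.

(*Claim:* every orbit with $\zeta\ne0$ enters $B$.)

Suppose not. While $|\zeta|\le1$, the quantity $\log|\zeta|$ gains at least $\gamma-2\pi\epsilon>0$ in each full turn, and it never falls faster than $\epsilon$. So from some time on $|\zeta|\ge e^{-2\pi\epsilon}>\frac12$, and $\chi=1$.

Then $\eta\to0$ and $\dot\xi=\epsilon\beta-K$. While $\xi\ge\xi_{z_1}^++2$, it falls by at least $\gamma-2\pi\epsilon$ per turn. So it reaches $[0,\xi_{z_1}^++2]$. On this interval $\dot\xi$ is positive to the left of $J_{z_1}$, zero on it, and at most $\epsilon\beta<0$ to its right. Hence $d_{z_1}\to0$, a contradiction.

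Finally, take a complete orbit with $\zeta\ne0$. It is not contained in $B$, so it lies outside $B$ at all sufficiently negative times. Suppose its backward limit set contained a point with $\zeta\ne0$. The orbit of that point enters the open set $B$. By continuity, our orbit would then visit $B$ at arbitrarily negative times, which it does not.

So $\zeta\to0$ backwards, and $(\xi,\eta)$ follows $P$ at all sufficiently negative times. By Lemma 5.3 it converges backwards to a point of some $Z_z$. This point is outside $B$, so $z\ne z_1$. ∎

**Proof of Lemma 6.2.** Let $H=2^{\mathrm{poly}}$ be such that the coordinates of each $x_z$ have a common denominator at most $H$. Assign the 16 reserved vertices to the 16 corners of $[0,1]^4$, and the other vertices of the first simplex to its centre. Extend this linearly to a map $\Pi_0$ that ignores the other simplices.

List all coordinates of $x$ as $x_1,\dots,x_M$. Put $Q=100H^2$ and $\delta=Q^{-M-1}$, and define
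$$\Pi x=\Pi_0x+\Big(0,\ \sum_{j=1}^M Q^{-j}x_j,\ 0,\ 0\Big),\qquad Y=\Big[\frac1{4H},\,1-\frac1{4H}\Big]^4 .$$
The added term is less than $2/Q$. Each $x_z$ has weight at least $1/H$ on unreserved vertices, so the coordinates of $\Pi_0x_z$ lie in $[\frac1{2H},1-\frac1{2H}]$. Hence $p_z$ lies in $Y$ at distance more than $\delta$ from the boundary.

Suppose we are given the second coordinate of $p_z$ to within $\delta$. This number is within $3/Q$ of the second coordinate of $\Pi_0x_z$, a fraction with denominator at most $2H$. Distinct fractions of this kind differ by at least $1/(4H^2)$, so continued fractions recover it. Subtract it, multiply by $Q$ and repeat. The error is below $3/Q$ at every stage, so we obtain all coordinates of $x_z$, and hence $z$. In particular, the second coordinates of the $p_z$ are more than $2\delta$ apart.

Each corner of $Y$ has a preimage in $X$. To find it, fix the other simplices and use the product distribution on the reserved vertices with mean $y'\in[0,1]^4$. Three coordinates of $y'$ are prescribed. The second coordinate of the image is affine in $y_2'$. It is below $2/Q$ at $y_2'=0$ and at least 1 at $y_2'=1$, so we can solve for $y_2'$.

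Let $G_0$ be the multilinear interpolation of these 16 preimages, so that $\Pi G_0=\mathrm{id}$ on $Y$. If $\operatorname{dist}(y,p_z)=\lambda\delta$ with $0<\lambda\le1$, put
$$G(y)=(1-\lambda)\,x_z+\lambda\,G_0\big(p_z+(y-p_z)/\lambda\big).$$
Put $G(p_z)=x_z$, and $G=G_0$ elsewhere. Then $G$ is tractable, takes values in $X$, and satisfies $\Pi G=\mathrm{id}$. ∎

**Proof of Lemma 6.3.** Let $\psi$ be the even function equal to $1-3(s/2)^2+2(s/2)^3$ for $0\le s\le2$, and to 0 for $s\geq2$. It has a Lipschitz derivative, with $|\psi'|\le\frac34$. We define $\Psi$ as a composition of three maps.

*Moving the points.* Identify $Y$ and $\Omega$ with $[0,1]^4$ by rescaling each coordinate. For $\lambda>0$, the map $M_\lambda(s)=\lambda s/(\lambda s+1-s)$ is a diffeomorphism of $[0,1]$. It takes any interior point to any other for a suitable $\lambda$.

Apply $M_\lambda$ to the first coordinate, with
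$$\lambda=1+\sum_z(\lambda_z-1)\,\psi\big(4(y_2-p_{z,2})/\delta\big).$$
Here $p_{z,2}$ is the second coordinate of $p_z$, and $\lambda_z$ is chosen to move the first coordinate of $p_z$ to the position of $\xi_z$. By Lemma 6.2, at most one term is non-zero and it can be found efficiently.

The first coordinate now identifies $z$. Use it in the same way to move the other three coordinates. The result is a diffeomorphism $Y\to\Omega$ taking each $p_z$ to $(\xi_z,0,0,0)$. This map, its derivative and its inverse have Lipschitz constants $2^{\mathrm{poly}}$, because all the $\lambda_z^{\pm1}$ are at most $2^{\mathrm{poly}}$.

*Opening each point into a segment.* Put $\Lambda'=\Lambda+\frac14$ and $s=\eta^2+|\zeta|^2$. Where $\xi=\xi_z+u$ with $|u|\le2\Lambda'$, replace $\xi$ by
$$\xi+\Lambda'\,\psi(u/\Lambda')\,\frac{u}{|u|+s}.$$
These ranges of $\xi$ are disjoint and avoid $0$ and $\Xi$. Away from $u=s=0$ the map is $C^1$, and its derivative in $\xi$ is
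$$1+\psi'(u/\Lambda')\frac{u}{|u|+s}+\Lambda'\,\psi(u/\Lambda')\frac{s}{(|u|+s)^2}\ \ge\ \frac14 .$$
For $s>0$ it is a bijection in $\xi$. For $s=0$ its image omits exactly the intervals $I_z$. So it is a diffeomorphism from the complement of the points $(\xi_z,0,0,0)$ onto the complement of the segments $I_z\times\{0\}$. Its inverse tends to $(\xi_z,0,0,0)$ at the $z$th segment.

*Bending the segments.* Replace $\zeta_1$ by $\zeta_1+q(\xi)(1-\zeta_1^2/4)$. Since $q\le1/256$, this is a diffeomorphism of $\Omega$. It takes $I_z\times\{0\}$ to $C_z$.

All three maps take faces to faces and are piecewise rational, with locally Lipschitz derivatives. Their Jacobian determinants are at least $2^{-\mathrm{poly}}$. The only denominator that can approach zero is $|u|+s$, and it is at least $2^{-\mathrm{poly}}\Delta(y)^2$. This gives the stated bounds. ∎

**Proof of Lemma 6.4.** By Lemma 6.3, the field $(\Psi')^{-1}W(\Psi)$ has size and local Lipschitz constant at most $2^{\mathrm{poly}}\Delta^{-3k}$. Hence $U$ is tractable. Since $\Psi$ takes faces to faces, $Y$ is forward invariant. The rest points of $W$ lie in $C$, so the only rest points of $U$ are the $p_z$.

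The map $\Psi$ carries a non-constant complete orbit of $U$ to an arc of an orbit of $W$ in $\Omega\setminus C$. At each of its ends, this arc either continues for infinite $W$-time or reaches $C$ in finite $W$-time. In the second case it reaches a point of $C$ above a gap, because the other points of $C$ are at rest.

By Lemma 5.2 and the definition of $W$, the region $\eta\ge0$ is forward invariant, and $\dot\eta\ge\eta^2$ where $\eta<0$. So our arc lies in $\eta\ge0$: either it starts on $C$, where $\eta=0$, or it extends for infinite backward time.

At a point of $C$ above a gap we have $\chi=0$ and $\dot\eta>0$. Such a point can be reached only from $\eta<0$. So the arc continues for infinite forward time. There are now three cases.

1. The arc lies in the plane $\zeta=0$. Then it is a complete orbit of $P$, and Lemma 5.3 applies.
2. The arc is a complete orbit of $W$ with $\zeta\ne0$. By Lemma 6.1 it goes from $C_z$, for some $z\ne z_1$, to $C_{z_1}$.
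3. The arc starts above a gap of some $z$. Then $z\ne z_1$, since $z_1$ has no residents. As $\zeta\neq0$, the arc converges to $C_{z_1}$ by Lemma 6.1.

In each case the orbit of $U$ runs from $p_z$ to $p_{z'}$ with $z'<z$.

Finally, suppose the forward $W$-orbit of $\Psi(y)$ has $\zeta\ne0$ and never meets $C$. Then $y$ converges to $p_{z_1}$, by Lemma 6.1. The remaining points of $\Omega$ lie in the plane $\zeta=0$ or on orbits through the curves $C_z$. They are covered by countably many Lipschitz images of two-dimensional sets, so they form a null set. So does their preimage under $\Psi$. ∎
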